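# The Jenkins–Serrin Problem for Translating Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Jenkins–Serrin problem for vertical translating graphs over bounded Jordan domains in the Euclidean plane, or in any Hadamard surface. We give necessary and sufficient conditions for a translator to take the values $+\infty$, $-\infty$ and prescribed finite values on the sides of the domain, and we prove uniqueness. The length inequalities of the minimal case are replaced by inequalities between the speed and eigenvalues attached to the inscribed polygons. As a consequence, every quadrilateral whose two pairs of opposite sides have different total lengths carries a translator with alternating infinite boundary values, for exactly one speed.

## 1. Introduction

Let $M$ be a Hadamard surface, that is, a complete, simply connected surface of nonpositive curvature. The Euclidean plane is the case to keep in mind. A function $u$ on an open subset of $M$ is a **translator with speed $c$** if the graphs of $u+ct$ move by mean curvature in $M\times\mathbf R$. Equivalently,

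$$\operatorname{div}X=\frac cW,\qquad\text{where}\quad W=\sqrt{1+|Du|^2},\quad X=\frac{Du}{W}.\tag{1}$$

Speed $0$ gives minimal graphs, and replacing $u$ by $-u$ changes the sign of $c$. So it suffices to study $c>0$.

In 1966, Jenkins and Serrin [JS] determined when a minimal graph can take the values $+\infty$ and $-\infty$ on prescribed sides of a planar domain. Their theorem was extended to constant mean curvature by Spruck [Sp], to curved base surfaces by Nelli–Rosenberg [NR] and Pinheiro [P], and to the Jang equation by Eichmair–Metzger [EM]. In this paper we prove the corresponding theorem for translators (Theorem 2.4).

For constant mean curvature, the conditions come from integrating the equation over inscribed polygons, and they involve only lengths and areas. Integrating (1) produces the term $c\int W^{-1}$, which depends on the unknown function. The answer therefore has to take a different form.

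### Earlier Work

Gama, Heinonen, de Lira and Martín [GHLM1] proved that the Jenkins–Serrin inequalities are sufficient when no side carries the value $-\infty$. They allow arbitrary base surfaces. They also treated graphs in a horizontal direction [GHLM2], for which there is a conserved flux.

For vertical graphs with both infinite values, the closest result is due to Hoffman, Martín and White [HMW]. They determined which Euclidean parallelograms carry a unit-speed solution with alternating infinite values, and proved that it is unique up to a constant. As far as we know, no necessary and sufficient condition was known for general domains, even for Euclidean quadrilaterals.

### The Speed as an Eigenvalue

Ilmanen [I] showed that translators are minimal for the product metric multiplied by $e^{cz}$. In terms of $v=e^{cu}$, the area of the graph in that metric is $1/c$ times

$$F_c(v)=\int\sqrt{c^2v^2+|Dv|^2}.$$

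(See [GZ] for the use of such weighted areas in the Dirichlet problem.) This functional is convex and homogeneous of degree one. If $u$ is a translator with speed $c$, then

$$\operatorname{div}(vX)=Dv\cdot X+\frac{cv}{W}\le\sqrt{c^2v^2+|Dv|^2}\tag{2}$$

for every function $v$, with equality for $v=e^{cu}$. We use $F_c$ to attach a critical speed to each polygon. That a boundary condition can select the speed goes back to Altschuler and Wu [AW]. Our comparison of a domain with its subdomains is analogous to Giusti's criterion for prescribed mean curvature [G].

## 2. The Main Theorem

**Definition 2.1.** A **region** is a bounded Jordan domain $P\subset M$ whose boundary is divided by finitely many **vertices** into open arcs, its **sides**. Each side is smooth up to its endpoints and has nonnegative geodesic curvature with respect to the inward normal. The interior angles lie in $(0,2\pi)$. A **polygon** is a region with geodesic sides.

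A **diagonal** of $P$ is an open geodesic segment in $P$ joining two vertices. If we remove a (possibly empty) set of disjoint diagonals from $P$, the components are regions. We say that they are **inscribed** in $P$.

A **Jenkins–Serrin domain** is a region $\Omega$ whose sides are divided into three classes, with unions $A$, $B$ and $C$. The sides in $A\cup B$ are geodesic. No two sides in $A$, and no two sides in $B$, have a common vertex.

Given a bounded continuous function $\varphi:C\to\mathbf R$, the problem is to find $u$ such that

$$\begin{cases}u:\Omega\to\mathbf R\ \text{ is a translator with speed } c,\\ u=+\infty\ \text{on }A,\qquad u=-\infty\ \text{on }B,\qquad u=\varphi\ \text{on }C.\end{cases}\tag{3}$$

Boundary values are limits at points of the sides. Nothing is required at the vertices.

For an inscribed region $P$, let $|P|$ be its area and $\ell(P)$ its perimeter. Let $\alpha(P)$ and $\beta(P)$ be the lengths of $A\cap\partial P$ and $B\cap\partial P$. Here is the classical result.

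**Theorem 2.2** [JS]. *Let $M=\mathbf R^2$ and $c=0$. If $C\neq\emptyset$, then (3) has a solution if and only if*

$$2\alpha(P)<\ell(P)\quad\text{and}\quad 2\beta(P)<\ell(P)$$

*for every inscribed polygon $P$. If $C=\emptyset$, then (3) has a solution if and only if $\alpha(\Omega)=\beta(\Omega)$ and these inequalities hold for every inscribed polygon $P\ne\Omega$.*

**Definition 2.3.** Let $S$ be a union of sides of a region $P$, and let

$$J(v)=\int_S v-\int_{\partial P\setminus S}v,\qquad F_c(v)=\int_P\sqrt{c^2v^2+|Dv|^2}.$$

The **critical speed** $\sigma(P,S)$ is the least $c\ge0$ such that $J(v)\le F_c(v)$ for all Lipschitz functions $v\ge0$. If there is no such $c$, we set $\sigma(P,S)=\infty$. For $P$ inscribed in $\Omega$, let

$$\sigma_A(P)=\sigma(P,A\cap\partial P),\qquad \sigma_B(P)=\sigma(P,\partial P\setminus B).$$

Both $J$ and $F_c$ are continuous on $W^{1,1}(P)$. So we get the same number if we allow all nonnegative $v\in W^{1,1}(P)$, or only those Lipschitz $v\ge 0$ that vanish near the vertices.

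**Theorem 2.4.** *Let $\Omega$ be a Jenkins–Serrin domain and let $c>0$.*

1. *If $C\neq\emptyset$, then (3) has a solution if and only if*
$$\sigma_A(P)<c<\sigma_B(P)$$
*for every inscribed polygon $P$. The solution is unique.*

2. *If $C=\emptyset$, then (3) has a solution if and only if $\sigma_A(\Omega)=c$ and $\sigma_A(P)<c$ for every inscribed polygon $P\ne\Omega$. The solution is unique up to an additive constant.*

We have no closed formula for the critical speed, but the theorem has consequences that involve only lengths and areas. Let $d$ be the least distance between two different sides in $A$, with $d=\infty$ if there are fewer than two.

**Corollary 2.5.** *Suppose that $C=\emptyset$, that $\alpha(\Omega)>\beta(\Omega)$, and that $2\alpha(P)\le\ell(P)$ for every inscribed polygon $P\neq\Omega$. Then (3) has a solution for exactly one real number $c$, and*

$$\frac{\alpha(\Omega)-\beta(\Omega)}{|\Omega|}\le c\le\frac{\pi}{d}.$$

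*In particular, this applies to every quadrilateral, convex or not, with alternating labels and $\alpha(\Omega)>\beta(\Omega)$.*

**Corollary 2.6.** *Suppose that $C\ne\emptyset$. The speeds $c>0$ for which (3) has a solution form an open interval $I$, possibly empty, that does not depend on $\varphi$.*

1. *If $B=\emptyset$, then $I=(\sigma_A(\Omega),\infty)$. It contains every $c>\pi/d$. It equals $(0,\infty)$ if and only if $2\alpha(P)\le\ell(P)$ for every inscribed polygon $P$.*
2. *In general, $c\in I$ whenever $c>0$ and every inscribed polygon satisfies $2\alpha(P)\le\ell(P)$ and $2\beta(P)+c|P|<\ell(P)$.*

**Remark 2.7.** Let $\Omega$ be a Euclidean rectangle that is not a square, and let $c^*$ be the speed in Corollary 2.5 when the long sides form $A$. With $+\infty$ on the long sides and finite data on the short ones, the inequalities of Theorem 2.2 fail, but there is a solution for every $c>c^*$. With finite data on the long sides and $-\infty$ on the short ones, those inequalities hold, but there is no solution for $c\ge c^*$. Thus they are neither necessary nor sufficient for translators.

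We will use two pieces of notation throughout. First, $\nu$ is the outward unit normal, and $P_s$ is the set of points of $P$ at distance more than $s$ from $\partial P$. For small $s$, the curve $\partial P_s$ consists of arcs parallel to the sides, together with arcs of total length $O(s)$. Let $Y$ be a bounded, locally Lipschitz vector field whose divergence is bounded below by an integrable function. Then

$$\int_P\operatorname{div}Y=\lim_{s\to0}\int_{\partial P_s}Y\cdot\nu\le\int_{\partial P}\limsup\,(Y\cdot\nu).\tag{4}$$

Second, for each side $A_i$ in $A$, choose a point outside $\overline\Omega$ on the geodesic containing $A_i$. Let $Z_i$ be the gradient of the distance to that point, rotated through a right angle so that $Z_i=\nu$ on $A_i$. Then $|Z_i|=1$ and $\operatorname{div}Z_i=0$ on $\overline\Omega$.

The local facts that we need about translators are proved in the appendix.

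## 3. Uniqueness

Fix $c>0$. We call a translator $u$ in $P$ **tame** if

$$\int_P\frac{e^{cu}}{W}<\infty.$$

**Theorem 3.1 (Comparison Theorem).** *Let $u_1$ and $u_2$ be translators with speed $c$ in a region $P$, and let $u_1$ be tame. Suppose that on each side, either $u_1=-\infty$, or $u_2=+\infty$, or $\limsup(u_1-u_2)\le0$. Then either $u_1\le u_2$ or $u_1-u_2$ is constant.*

By Lemma 3.2 below, solutions of (3) are tame. So the uniqueness assertions of Theorem 2.4 follow. (When $C=\emptyset$, first add a constant so that $u_1>u_2$ somewhere.)

The proof is a weighted version of the flux argument in [JS]. For $0\le\epsilon\le1$, let

$$g(z)=g_\epsilon(z)=\frac{e^{cz}}{1+\epsilon e^{cz}}.$$

Then $0<g'\le cg$, and $g$ is bounded if $\epsilon>0$. For a function $u$, put

$$E_\epsilon(u)=\frac{(cg(u)-g'(u))^2}{g'(u)\,W}=\frac{c\,e^{cu}}{W}\left(\frac{\epsilon e^{cu}}{1+\epsilon e^{cu}}\right)^2.$$

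By dominated convergence,

$$\lim_{\epsilon\to0}\int_PE_\epsilon(u)=0\quad\text{if $u$ is tame.}\tag{5}$$

*Proof of Theorem 3.1.* Let $N_i=(-X_i,1/W_i)$ be the upward unit normals, and let $\delta=\frac12|N_1-N_2|^2=1-N_1\cdot N_2$. Then

$$Du_1\cdot(X_1-X_2)=W_1\delta-\Big(\frac1{W_1}-\frac1{W_2}\Big),\qquad \Big|\frac1{W_1}-\frac1{W_2}\Big|\le\sqrt{2\delta}.$$

Also $(Du_1-Du_2)\cdot(X_1-X_2)=(W_1+W_2)\delta\ge0$. Let $\zeta=\min\{(u_1-u_2)_+,1\}$ and

$$Y=\zeta\,g(u_1)\,(X_1-X_2).$$

With $g$ and $g'$ evaluated at $u_1$, equation (1) gives

$$\begin{aligned}\operatorname{div}Y&\ge\zeta\Big(g'W_1\delta+(cg-g')\Big(\frac1{W_1}-\frac1{W_2}\Big)\Big)\\&\ge\tfrac12\,\zeta\,g'W_1\delta-E_\epsilon(u_1).\end{aligned}\tag{6}$$

The last step uses $b\sqrt{2\delta}\le\frac12a\delta+b^2/a$ with $a=g'W_1$ and $b=cg-g'$.

Let $\epsilon>0$, so that $Y$ is bounded. On each side, either $g(u_1)\to0$, or $X_2\cdot\nu\to1$ (Lemma A.3), or $\zeta\to0$. In every case $\limsup Y\cdot\nu\le0$. By (4),

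$$\int_P\zeta\,g_\epsilon'(u_1)W_1\delta\le2\int_PE_\epsilon(u_1).$$

Letting $\epsilon\to0$ and using (5), we get $\zeta\delta\equiv0$. So $u_1-u_2$ is locally constant on the set where it is positive. That set is therefore empty or all of $P$. ∎

**Lemma 3.2.** *Let $u$ be a translator with speed $c$ in an inscribed region $P$. Suppose there is a $K$ such that $\limsup u\le K$ on the sides not in $A$. Then $u$ is tame.*

*Proof.* Choose a smooth vector field $Z$ on $\overline P$ with $|Z|\le1$ that equals $Z_i$ near the closure of each side $A_i$ of $P$ and vanishes near the remaining vertices. The support of $\operatorname{div}Z$ avoids those sides and all the vertices, so $u$ is bounded above on it. Since $W-|Du|\ge1/(2W)$ and $g'\le cg$,

$$\begin{aligned}\operatorname{div}\big(g(u)(X-Z)\big)&=g'\Big(W-\frac1W-Du\cdot Z\Big)+\frac{cg}{W}-g\operatorname{div}Z\\&\ge\frac{cg}{2W}-e^{cu}\,|\operatorname{div}Z|.\end{aligned}$$

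Let $\epsilon>0$. On $A$ we have $\limsup(X-Z)\cdot\nu\le0$, and on the other sides $\limsup g(u)\le e^{cK}$. Thus (4) bounds $\int_P g_\epsilon(u)/W$ independently of $\epsilon$. Let $\epsilon\to0$. ∎

We will also need to know that finite boundary values cannot carry the largest possible flux.

**Lemma 3.3.** *Suppose a translator $u$ with speed $c$ has finite continuous boundary values near a point $q$ of a side. Then, for every neighborhood $U$ of $q$,*

$$\liminf_{s\to0}\int_{U\cap\partial P_s}(1-X\cdot\nu)>0.$$

*Proof.* Take a standard barrier $\Theta_\eta$ at $q$ (see the appendix), on a box in $U$ where $u$ is bounded. Let $L=u(q)+1$ and $u_1=L-\Theta_\eta$. For small $\eta$, we have $u_1<u$ near the top and lateral edges of the box.

Since $\operatorname{div}X_1\ge c/W_1$, inequality (6) holds with $u_2=u$. Take $\epsilon=0$ and extend $Y$ by zero to $P$. Then $\operatorname{div}Y\ge0$. Because $u_1-u$ changes sign, $\operatorname{div}Y>0$ on some open set. So $\int_{\partial P_s}Y\cdot\nu$ has a positive limit. But $Y\cdot\nu\le e^{cL}(1-X\cdot\nu)$. ∎

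## 4. Bounds for the Critical Speed

**Proposition 4.1.** *Let $u$ be a translator with speed $c>0$ in a region $P$, and let $S$ be a union of sides.*

1. *If $u=+\infty$ on $S$, then $\sigma(P,S)\le c$.*
2. *Suppose that $u$ is tame and that $u=-\infty$ on the sides not in $S$. Suppose that on each side in $S$, the boundary values are either $+\infty$ or finite and continuous. Then $\sigma(P,S)\ge c$. If finite values occur, then $\sigma(P,S)>c$.*

*Proof.* In the first case, $X\cdot\nu\to1$ on $S$ by Lemma A.3. So $J(v)\le\int_P\operatorname{div}(vX)\le F_c(v)$ by (2).

In the second case, let $v=g_\epsilon(u)$ with $0<\epsilon\le1$, and let

$$\mu=\operatorname{div}(vX)=\frac{cg+g'|Du|^2}{W}\ge g'W.$$

One checks that $c^2v^2+|Dv|^2=\mu^2+(cg-g')^2|X|^2$. Hence

$$\sqrt{c^2v^2+|Dv|^2}\le\mu+\tfrac12E_\epsilon(u).$$

The function $v$ is bounded, extends continuously to the sides, and vanishes on the sides not in $S$. By (4), it lies in $W^{1,1}(P)$ and

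$$F_c(v)\le J(v)-\kappa+\tfrac12\int_PE_\epsilon(u)$$

with $\kappa=0$. If finite values occur, then $v$ is bounded away from zero near a point of that side, uniformly in $\epsilon$. So Lemma 3.3 lets us take $\kappa>0$ independent of $\epsilon$. By (5), $F_c(v)<J(v)$ for small $\epsilon$, and $\sigma(P,S)>c$.

In general, let $0\le c'<c$. Since $v\to e^{cu}$ smoothly on compact sets, $F_c(v)-F_{c'}(v)$ is bounded away from zero as $\epsilon\to0$. Thus $F_{c'}(v)<J(v)$ for small $\epsilon$, and $\sigma(P,S)>c'$. ∎

**Lemma 4.2.** *Let $P$ be inscribed in $\Omega$, and let $P'$ be inscribed in $P$. Then*

$$\frac{2\alpha(P')-\ell(P')}{|P'|}\le\sigma_A(P')\le\sigma_A(P)\le\frac\pi d.$$

*Proof.* For the first inequality, take $v=1$.

For the second, let $v\ge0$ be Lipschitz on $\overline{P'}$ and zero near the vertices. Let $T$ be the union of the diagonals of $P$ that are sides of $P'$. Extend $v$ across $T$ so that it decreases linearly to zero along normal segments of length $s$, and is zero on the rest of $P$. This increases $J$ by $\int_Tv$, and it increases $F_c$ by $\int_Tv+O(s)$. So if $J\le F_c$ holds on $P$, then it holds on $P'$.

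For the third, let $\theta=\min\{\pi\operatorname{dist}(\cdot,A)/d,\ \pi/2\}$. Let $Z=(\cos\theta)Z_i$ at points within distance $d/2$ of $A_i$, and let $Z=0$ elsewhere. (If $A$ is empty, there is nothing to prove.) Then $|\operatorname{div}Z|\le(\pi/d)\sin\theta$, so

$$J(v)\le\int_P\operatorname{div}(vZ)\le\int_P\Big(|Dv|\cos\theta+\frac\pi d\,v\sin\theta\Big)\le F_{\pi/d}(v).\qquad ∎$$

## 5. Sequences of Translators

Let $T$ be an open geodesic segment. We say that a sequence of graphs **becomes vertical over $T$** if, after vertical translations, the graphs contain pieces that converge smoothly on compact sets to $T\times\mathbf R$. These segments are the analogs of Mazet's lines of divergence [M].

**Theorem 5.1.** *Let $u_k$ be translators with uniformly bounded speeds in a region $P$. Suppose that each $u_k$ takes a finite constant value on each side. Then, after passing to a subsequence, there is a set of disjoint diagonals such that*

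1. *the graphs become vertical over each of these diagonals, and*
2. *$|Du_k|$ is locally uniformly bounded on each of the complementary regions.*

*Proof.* Suppose that $x_k\to x\in P$ and $|Du_k(x_k)|\to\infty$. Normalize so that $u_k(x_k)=0$. By Lemma A.1, a subsequence becomes vertical over the component $T$ of $\gamma\cap P$ containing $x$, for some geodesic $\gamma$. We claim that $T$ is a diagonal.

If not, an endpoint $q$ of $T$ lies on a side. Since $P$ lies locally on one side of the tangent geodesic at $q$, the geodesic $\gamma$ crosses $\partial P$ transversely there. Let $h_k$ be the value of $u_k$ on that side. After passing to a subsequence, there is a $z\in\{-2,2\}$ with $|z-h_k|\ge2$ for all $k$. Choose $r<1$ so that the closed disk of radius $3r$ about $q$ meets $\partial P$ only in that side.

Let $q'\in T$ be within distance $r$ of $q$, and let $p_k$ be points of the converging pieces that tend to $(q',z)$. For large $k$, the intrinsic ball of radius $r$ about $p_k$ lies over the disk and stays away from height $h_k$. So its closure in the graph is compact. By Lemma A.1, the disk of radius $\rho$ about $(q',z)$ in $\gamma\times\mathbf R$ lies in $\overline P\times\mathbf R$, where $\rho>0$ does not depend on $q'$. This is impossible when $q'$ is close to $q$, and the claim follows.

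There are only finitely many diagonals. So we can pass to a subsequence such that no further subsequence becomes vertical over an additional diagonal. Then the second assertion holds.

Finally, suppose two of these diagonals crossed. For large $k$, the corresponding pieces of the graph would contain level curves close to the two diagonals. We can choose the two curves at different heights. Their projections would intersect, which is impossible for a graph. ∎

## 6. The Critical Speed Is Attained

**Theorem 6.1.** *Let $P$ be inscribed in $\Omega$, and suppose that $c=\sigma_A(P)>0$. Then there is a polygon $P'$ inscribed in $P$ and a translator $u:P'\to\mathbf R$ with speed $c$ such that $u=+\infty$ on $A\cap\partial P'$ and $u=-\infty$ on the other sides. Furthermore,*

$$\sigma_A(P')=c\qquad\text{and}\qquad 2\alpha(P')>\ell(P').$$

*Proof.* By Lemma 4.2, $c<\infty$. Let $c_k\to c$ with $0<c_k<c$. Let $u_{k,n}$ be the bounded translator in $P$ with speed $c_k$ that equals $n$ on $A\cap\partial P$ and $0$ on the other sides (Theorem A.6). By Theorem 3.1, it increases with $n$. Choose a point in each region inscribed in $P$, and let $K$ be the resulting finite set.

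For fixed $k$, we claim that $\max_Ku_{k,n}\to\infty$ as $n\to\infty$. Otherwise, by Theorem 5.1 and Lemma A.5(2), the $u_{k,n}$ would be locally uniformly bounded. Their limit would be a translator with speed $c_k$ that is $+\infty$ on $A\cap\partial P$. Then $\sigma_A(P)\le c_k$ by Proposition 4.1(1), a contradiction.

So we can choose $n_k$ such that $u_k=u_{k,n_k}$ satisfies $\max_Ku_k\to\infty$. Apply Theorem 5.1 to the $u_k$. Let $P_1,\dots,P_m$ be the complementary regions, and choose points $p_j\in P_j$. After passing to a subsequence and relabeling, $t_k=\max_ju_k(p_j)$ is attained at $p_1$ for all $k$. Put $P'=P_1$.

By Lemma A.5(2), the functions $u_k-t_k$ are locally uniformly bounded above in $P$. In particular, $t_k\to\infty$. By Lemma A.2, a subsequence converges to a continuous function

$$u:P\to[-\infty,\infty).$$

On $P'$, this function is a translator with speed $c$. It equals $-\infty$ on the diagonals from Theorem 5.1, because the gradients stay bounded near any point where $u$ is finite.

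On the sides of $P$ not in $A$, the boundary values of $u_k-t_k$ tend to $-\infty$. So $u=-\infty$ there by Lemma A.5(1). On $A$, the boundary value is $n_k-t_k\ge0$, and we may assume that it tends to some $h\in[0,\infty]$. Lemma A.5(1), applied in $P'$, shows that $u=h$ on $A\cap\partial P'$.

By Lemma 3.2, $u$ is tame in $P'$. If it took a finite value on a side in $A$, Proposition 4.1(2) would give $\sigma_A(P')>c=\sigma_A(P)$, contrary to Lemma 4.2. So $u$ has the asserted boundary values.

Now Proposition 4.1 gives $\sigma_A(P')=c$. By Lemma A.3, $P'$ is a polygon, and integrating (1) gives

$$2\alpha(P')-\ell(P')=c\int_{P'}\frac1W>0.\qquad ∎\tag{7}$$

## 7. Proof of the Main Theorem

Uniqueness was proved in §3.

*Proof of necessity.* Let $u$ solve (3), and let $P$ be an inscribed region. By Proposition 4.1(1), $\sigma_A(P)\le c$.

Suppose that equality holds. Let $u_1:P'\to\mathbf R$ be the translator from Theorem 6.1, raised so that $u_1>u$ somewhere. On each side of $P'$, either $u_1=-\infty$ or $u=+\infty$. By Theorem 3.1, $u_1-u$ is constant. So $u=-\infty$ on every side of $P'$ not in $A$, and no such side is a diagonal of $\Omega$ or a side in $C$. Hence $P=\Omega$ and $C=\emptyset$.

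By Lemma 3.2, $u$ is tame in $\Omega$, and therefore in $P$. Proposition 4.1(2) with $S=\partial P\setminus B$ gives $\sigma_B(P)\ge c$. The inequality is strict unless $P=\Omega$ and $C=\emptyset$. In that case $\sigma_A(\Omega)=\sigma_B(\Omega)$, so both equal $c$. ∎

*Proof of existence when $C=\emptyset$.* Apply Theorem 6.1 with $P=\Omega$. Since $\sigma_A(P')=c$, the hypothesis forces $P'=\Omega$. ∎

*Proof of existence when $C\ne\emptyset$.* As in [JS], we treat $A$ and $B$ separately. Let $u_n^+$ be the bounded translator that equals $n$ on $A$ and $0$ on the other sides. Let $u_n^-$ be the one that equals $-n$ on $B$ and $0$ on the other sides. Both sequences are monotone by Theorem 3.1, so it suffices to bound them along subsequences.

**Claim 1.** *The $u_n^+$ are locally uniformly bounded above.*

By the hypothesis and Theorem 6.1, $\sigma=\sigma_A(\Omega)$ is less than $c$. Let $u=u_n^+$ and $v=e^{cu}$. By (4) and the case of equality in (2),

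$$F_c(v)\le\int_{\partial\Omega}v\le J(v)+2\ell(\Omega)\le F_\sigma(v)+2\ell(\Omega),$$

where $J$ is formed with $S=A$. On the other hand,

$$F_c(v)-F_\sigma(v)=\int_\Omega v\Big(cW-\sqrt{\sigma^2+c^2|Du|^2}\Big)\ge\frac{c^2-\sigma^2}{2c}\int_\Omega\frac{e^{cu}}{W}.$$

So $\int_\Omega e^{cu}/W$ is bounded independently of $n$. On each region given by Theorem 5.1, $W$ is locally uniformly bounded, and therefore $u_n^+$ is locally uniformly bounded above. Lemma A.5(2) now proves the claim.

**Claim 2.** *The $u_n^-$ are locally uniformly bounded below.*

On each region given by Theorem 5.1, the $u_n^-$ either stay locally bounded or tend to $-\infty$. If the second case never occurs, we are done by Lemma A.5(2). Otherwise, let $V$ be the interior of the closure of the union of the regions where it occurs. Let $P$ be a component of $V$. Then $P$ is an inscribed region, and $\overline P$ meets the closures of the other components only at vertices.

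First we show that $P$ is a polygon. Suppose that a side of $P$ has positive curvature at some point. That side lies in $C$. Cut off a small cap there by a geodesic chord. By Lemma A.4(2) with $\eta=0$, there is a subsolution on the cap that is bounded above and equals $-\infty$ on the chord. After subtracting a constant, it lies below every $u_n^-$. This contradicts $u_n^-\to-\infty$ in $P$.

Now let $v\ge0$ be Lipschitz on $\overline P$ and zero near the vertices. Extend it to a Lipschitz function $v\ge0$ on $\overline\Omega$ that vanishes on $V\setminus P$ and on those sides of $\Omega$ that are not sides of $P$. Choose a Lipschitz vector field $Y$ on $\overline\Omega$ with $|Y|\le v$ and with $Y=v\nu$ on $\partial P$.

For $0<t\le n$, let $u=u_n^-\le0$ and $\chi=\min\{1,-u/t\}$. Then $\chi=1$ on $B$ and $\chi=0$ on the other sides of $\Omega$. Since $Du\cdot X\ge|Du|-1$, we have $D\chi\cdot(Y-vX)\ge-v/t$. Thus by (2),

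$$\operatorname{div}\big(\chi(Y-vX)\big)\ge\chi\Big(\operatorname{div}Y-\sqrt{c^2v^2+|Dv|^2}\Big)-\frac vt.$$

By (4),

$$\int_\Omega\chi\Big(\operatorname{div}Y-\sqrt{c^2v^2+|Dv|^2}\Big)\le2\int_{B\cap\partial P}v+\frac1t\int_\Omega v.$$

Let $n\to\infty$ and then $t\to\infty$. Then $\chi$ tends almost everywhere to the characteristic function of $V$, and we get

$$\int_{\partial P}v-2\int_{B\cap\partial P}v\le\int_P\sqrt{c^2v^2+|Dv|^2}.$$

Since $v$ was arbitrary, $\sigma_B(P)\le c$, contrary to hypothesis. This proves Claim 2.

Finally, let $w_n$ be the bounded translator with boundary values $n$ on $A$, $-n$ on $B$, and $\varphi$ on $C$. By Theorem 3.1,

$$u_n^--\sup|\varphi|\le w_n\le u_n^++\sup|\varphi|.$$

By the two claims and Lemma A.2, a subsequence converges to a translator in $\Omega$. By Lemma A.5(1), the limit has the boundary values in (3). ∎

## 8. Proofs of the Corollaries

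By Lemma 4.2 and Theorem 6.1,

$$\sigma_A(P)=0\iff 2\alpha(P')\le\ell(P')\ \text{ for every polygon $P'$ inscribed in $P$.}\tag{8}$$

*Proof of Corollary 2.5.* Lemma 4.2 gives the stated bounds for $\sigma_A(\Omega)$. In particular, $\sigma_A(\Omega)>0$. By (8), $\sigma_A(P)=0$ for all inscribed polygons $P\neq\Omega$. So Theorem 2.4(2) shows that $\sigma_A(\Omega)$ is the only positive speed with a solution. Integrating (1), as in (7), excludes $c\le0$. For a quadrilateral, the other inscribed polygons are triangles with one side in $A$, and they satisfy $2\alpha<\ell$ by the triangle inequality. ∎

*Proof of Corollary 2.6.* Since there are finitely many inscribed polygons, the first assertion follows from Theorem 2.4(1).

In §7, the hypothesis on $\sigma_B$ was used only for Claim 2, which is trivial if $B=\emptyset$. So in that case $I=(\sigma_A(\Omega),\infty)$. The rest of the first item follows from Lemma 4.2 and (8).

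Under the hypotheses of the second item, $\sigma_A(P)=0$ by (8), and the function $v=1$ shows that $\sigma_B(P)>c$. ∎

## Appendix A. Compactness, Barriers, and Finite Boundary Values

The arguments here are standard in the theory of minimal graphs. For translators, versions of Lemmas A.1 and A.3 appear in [Sh], [HMW] and [GHLM1]. All domains lie in a fixed compact subset of $M$, and all speeds lie in a fixed bounded subset of $\mathbf R$.

**Lemma A.1.** *Let $u_k$ be translators in $P$, and let $x_k\to x\in\overline P$ with $u_k(x_k)=0$. Suppose that the intrinsic ball of radius $r$ about $(x_k,0)$ has compact closure in the graph of $u_k$. Then there is a $\rho=\rho(r)>0$ such that a subsequence of the intrinsic balls of radius $\rho$ converges smoothly to a disk centered at $(x,0)$.*

*If $|Du_k(x_k)|\to\infty$, then the disk lies in $\gamma\times\mathbf R$ for a geodesic $\gamma$. If also $x\in P$, then a subsequence of the graphs becomes vertical over the component of $\gamma\cap P$ containing $x$, with no further translation.*

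*Proof.* Vertical translations are homotheties of Ilmanen's metric, so they give a positive Jacobi field on each graph. The graphs are therefore stable, and Schoen's curvature estimate [Sc] gives the convergence.

On the limit, that Jacobi field is nonnegative. If it vanishes at the center, it vanishes identically by the strong maximum principle. The disk is then vertical, so its mean curvature is zero and it lies over a geodesic. Repeating the argument at other points of the disk gives the last assertion. ∎

**Lemma A.2.** *Let $u_k$ be translators that are locally uniformly bounded above in $P$. Then a subsequence converges to a continuous function $u:P\to[-\infty,\infty)$. The convergence is smooth on the set where $u$ is finite.*

*Proof.* Fix $L$. On compact subsets of $P$, the gradient $|Du_k|$ is uniformly bounded where $u_k\ge-L$. Otherwise, by Lemma A.1, the graphs would reach arbitrarily large heights over a compact set. So the functions $\max\{u_k,-L\}$ are locally uniformly Lipschitz. Now apply the Arzelà–Ascoli theorem and elliptic estimates. ∎

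**Lemma A.3.** *If a translator has boundary value $\pm\infty$ on a side, then that side is geodesic and $X\cdot\nu\to\pm1$ at each of its points.*

*Proof.* Let $x_k$ tend to a point $q$ of the side. The graph has no boundary over a neighborhood of $q$, so Lemma A.1 applies to $u-u(x_k)$. The limit disk lies in $\overline P\times\mathbf R$. Thus it touches $\gamma\times\mathbf R$ from one side, where $\gamma$ is the geodesic tangent to $\partial P$ at $q$. By the strong maximum principle, it lies in $\gamma\times\mathbf R$.

Hence the side agrees with $\gamma$ near $q$, and $|X\cdot\nu|\to1$. The sign of $X\cdot\nu$ is then constant near $q$, and it must be the sign of the boundary value. ∎

Write $Qu=W\operatorname{div}X$, so that (1) reads $Qu=c$. Our barriers are Scherk's function with two different frequencies. Let $(x,y)$ be Fermi coordinates along a geodesic $\{y=0\}$. For $\eta\ge0$, let

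$$\Theta=-\frac1a\log\cos ax+\frac1b\log\sin b(y+\eta)$$

on the set where $|x|<\pi/(2a)$, $y\ge0$ and $0<b(y+\eta)\le\pi/2$.

**Lemma A.4.** *If $a$ and $b$ are sufficiently large, then:*

1. *$Q\Theta\le-a/2$ when $b=8a$;*
2. *$Q\Theta\ge b/2$ when $a=8b$.*

*Proof.* The metric is $G^2dx^2+dy^2$, where $G=1+O(y^2)$, $G_y=O(y)$, and $G_x$ is bounded. Let $\xi=\tan ax$ and $\tau=\cot b(y+\eta)$, so that $0\le y\tau\le1/b$. In the frame $G^{-1}\partial_x,\ \partial_y$, the gradient of $\Theta$ is $(\xi/G,\tau)$, and its Hessian is

$$\Theta_{11}=\frac{a(1+\xi^2)}{G^2}-\frac{G_x\xi}{G^3}+\frac{G_y\tau}{G},\qquad\Theta_{12}=-\frac{G_y\xi}{G^2},\qquad\Theta_{22}=-b(1+\tau^2).$$

Therefore

$$W^2Q\Theta=(1+\tau^2)\Big(\frac{a(1+\xi^2)}{G^2}-b\Big(1+\frac{\xi^2}{G^2}\Big)+O(1+\xi^2)\Big).$$

We may assume that $\frac12\le G^2\le2$, so that $W^2\le2(1+\xi^2)(1+\tau^2)$. Both assertions follow. ∎

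Take $b=8a$ with $a/2$ larger than the absolute values of the speeds, and take $0<\eta<\pi/(4b)$. We call $\Theta_\eta=\Theta-\Theta(0,0)$ a **standard barrier** on the box

$$|x|<\frac{\pi}{2a},\qquad 0\le y\le\frac{\pi}{4b}.$$

It is a strict supersolution, and $-\Theta_\eta$ is a strict subsolution. It is nonnegative, vanishes at the origin, and equals $+\infty$ on the lateral edges. On the top edge it tends to $+\infty$ uniformly as $\eta\to0$.

To place a standard barrier at a point $q$ of a side, we use the tangent geodesic at $q$, with $P$ locally in $\{y>0\}$. In the box, the side satisfies $y=O(a^{-2})$. So for large $a$, the closed top edge lies in $P$.

**Lemma A.5.** *Let $u_k$ be translators in a region $P$.*

1. *Suppose that the $u_k$ are locally uniformly bounded above in $P$, and that their boundary values are at most $L$ near a point $q$ of a side. Then, for each $\epsilon>0$, we have $u_k\le L+\epsilon$ on a neighborhood of $q$ that does not depend on $k$.*
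2. *If the $u_k$ are locally uniformly bounded above on the complement of a set of disjoint diagonals, then they are locally uniformly bounded above in $P$.*

*The same statements hold for lower bounds.*

*Proof.* For the first statement, place a standard barrier at $q$. Choose $\eta$ so that $u_k\le L+\Theta_\eta$ on the top edge for all $k$. By the maximum principle, this inequality holds on the part of the box in $P$.

For the second, place a small box across the diagonal, with its top and bottom edges on opposite sides of it. If $u_k\le L$ on those two edges, then $u_k\le L+\Theta_\eta$ in the box.

For lower bounds, replace $u_k$ by $-u_k$. ∎

**Theorem A.6.** *Let $c>0$, and let $\varphi$ be a bounded continuous function on the union of the sides of a region $P$. Then there is a bounded translator $u\le\sup\varphi$ in $P$ with speed $c$ and boundary values $\varphi$.*

*Proof.* On a small geodesic disk with smooth data, the Dirichlet problem is solved by the Leray–Schauder method [GT, Chapters 11–14]. Barriers bound the height and the boundary gradient, and the maximum principle for $\log W+e^{\lambda(u-\inf u)}$, with $\lambda$ large, bounds the gradient. Continuous data are handled by approximation, using Lemma A.2. So Perron's method applies in $P$.

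The constant $\sup\varphi$ is a supersolution. Since $M$ has nonpositive curvature, $\underline u=\frac c2\operatorname{dist}(o,\cdot)^2-K$ is a subsolution for any point $o$. For large $K$, it lies below $\inf\varphi$ in $P$. At a point $q$ of a side, the functions

$$\min\{\varphi(q)+\epsilon+\Theta_\eta,\ \sup\varphi\}\quad\text{and}\quad\max\{\varphi(q)-\epsilon-\Theta_\eta,\ \underline u\}$$

are upper and lower barriers when $a$ is large and $\eta$ is small. Hence the Perron solution takes the values $\varphi$. ∎
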